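\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title{Hilbert schemes of nodal curves by row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ran's theorem on a family of curves that
acquires a node and has smooth total space: the relative Hilbert scheme
is smooth, and the flag Hilbert schemes with consecutive lengths are
normal local complete intersections, singular once the flag has three
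terms. The proof is Gaussian elimination, and it yields a single local
model for all flags with a given number of terms. It also shows that for
arbitrary lengths the flag Hilbert scheme is normal and Cohen--Macaulay,
and is a local complete intersection only if the lengths are consecutive.
\end{abstract}
\maketitle

A finite subscheme of a smooth curve is a divisor, and it is deformed by
varying the coefficients of a polynomial. At a node this fails. The basic
object there is the relative Hilbert scheme $H_m$ of length-$m$
subschemes in the fibres of the family $xy=t$. With it come the flag
Hilbert schemes $H_{m.}$, whose points are nested subschemes of lengths
$m.=(m_1>\dots>m_n)$. Ran \cite{R} proved that $H_m$ is smooth of
dimension $m+1$, that its special fibre is a normal crossing chain of
$m+1$ smooth components, and that the subschemes supported at the node
form a chain of $m-1$ rational curves. For \emph{consecutive} lengths,
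meaning $m_j-m_{j+1}=1$ for all $j<n$, he found that $H_{m.}$ is normal
and a local complete intersection (lci), smooth for $n\le2$ but singular
in general. His method is to deform the generators of each type of ideal
and solve the resulting relations among their coefficients. For long
flags that computation was carried through by Lee \cite{L}.

In this note we obtain these results by Gaussian elimination.
Multiplication by $x$ and $y$ on a subscheme gives two matrices with
$\phi\psi=\psi\phi=t$. These equations force the matrices to commute, yet
they are preserved by \emph{independent} changes of basis in the source
and target of $\phi$. Any nonzero entry can therefore be used as a pivot
to lower the size by one. Because the module is cyclic, a pivot exists
until the size is $1$, and what remains is the equation $bc=t$. This is
the whole proof that $H_m$ is smooth (Theorem 3). Other proofs of
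smoothness, and the sources of the ideas used here, are discussed in
Remark 3.1.

The same elimination can be applied to the members of a flag one at a
time. It reduces $H_{m.}$, at any of its points, to a scheme cut out by
$2\times2$ minors that depends only on $n$ (Lemma 4). The singularities
are read off from this model, for all sequences of lengths (Theorem 5),
and the conclusions pass to general families (Corollary 7). We do not
revisit the global coordinates constructed in \cite{R}, or its lists of
components for flags in the special fibre.

The ground field $k$ is algebraically closed, of any characteristic, and
points are closed unless stated otherwise. Put $B=\Spec k[t]$ and
$R=k[x,y]/(xy)$. For a $k[t]$-algebra $S$, an $S$-point of $H_m$ is an
ideal $I\subset S[x,y]/(xy-t)$ whose quotient $V$ is locally free of rank
$m\ge1$ over $S$. The germs and formal schemes of \cite{R} arise by
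localizing or completing along the \emph{punctual} locus, where $V$ is
supported at the origin. At a point of $H_m$ we have $V=k\cdot1+xV+yV$,
so the operators $x,y$ on $V$ satisfy
\begin{equation}\label{rank}
\rk x+\rk y\ \ge\ m-1 .
\end{equation}
If $t=0$, then $xy=0$ gives $\rk x+\rk y\le m$. The special fibre
$\Hilb_m(R)$ is therefore the union of the closed sets
\[
D_i=\{\,t=0,\ \ \rk x\le m-i,\ \ \rk y\le i\,\},\qquad i=0,\dots,m .
\]
We start with the punctual locus, for which this remark is enough.

\begin{theorem}
The ideals of colength $m$ in $R$ supported at the origin are
\[
Q_i=(x^{m-i+1},y^i)\quad(1\le i\le m),\qquad
(y^i+ax^{m-i})\quad(0<i<m,\ a\in k^*).
\]
For $m\ge2$ they form, as an algebraic set, a chain
$C_1\cup\dots\cup C_{m-1}$ of copies of $\PP^1$. The curve $C_i$ is the
punctual part of $D_i$. It joins $Q_i$ (at $a=0$) to $Q_{i+1}$ (at
$a=\infty$), and consecutive curves meet in ordinary nodes.
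\end{theorem}

\begin{proof}
The case $m=1$ is clear, so let $m\ge2$. As $x,y$ are nilpotent on $V$,
both have rank less than $m$, and $I$ lies in some $D_i$ with $0<i<m$.
The nonzero elements among $x,x^2,\dots$ form a basis of $xV$, and
likewise for $y$. So $I\in D_i$ if and only if $I$ contains
$J_i=(x^{m-i+1},y^{i+1})$. This ideal has colength $m+1$. Hence the
choices for $I/J_i$ are exactly the lines in the socle
$\langle x^{m-i},y^i\rangle$ of $R/J_i$. This gives $C_i$ and the list,
since $y^i+ax^{m-i}$ with $a\ne0$ divides both generators of $J_i$.

For $i<j$ the colength of $J_i+J_j$ is $m+1-(j-i)$, so $C_i$ meets $C_j$
only if $j=i+1$, and then only at $Q_{i+1}$. Each $C_i$ is a pencil of
subspaces of $R/(x,y)^m$, hence a line in the Pl\"ucker embedding, and
two distinct lines through a point form an ordinary node.
\end{proof}

We turn to the scheme structure. For $B$-schemes $Y,Y'$ with marked
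points, write $Y\approx Y'$ if they become Zariski-locally isomorphic
over $B$ at those points after each is multiplied by an affine space.
This is an equivalence relation. It preserves the local properties that
concern us: being smooth, normal, Cohen--Macaulay, Gorenstein or lci;
being flat over $B$; and having a fibre that is reduced, or is a
transverse union of a given number of smooth divisors.

A \emph{factorization} of size $l$ is a pair $E=(\phi,\psi)$ of
$l\times l$ matrices with $\phi\psi=\psi\phi=t\cdot1$. Let $M_l$ be the
$B$-scheme of these. In particular $M_1$ is the plane, with coordinates
$b,c$ and $t=bc$. A \emph{change of bases} $(g,h)\in GL_l\times GL_l$
replaces $E$ by $(h\phi g^{-1},g\psi h^{-1})$.

\begin{lemma}
Let $l\ge2$. On the open set $\phi_{11}\ne0$ of $M_l$, a change of bases
depending only on the first row and column of $\phi$ takes $E$ to the
form $(1,t)\oplus E'$. That row and column, together with $E'$, identify
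the open set with $\Gm\times\A^{2l-2}\times M_{l-1}$.
\end{lemma}

\begin{proof}
Over any ring, a matrix with invertible corner entry $a$, first row
$(a\ u)$ and first column $\binom aw$ can be written as
\[
\phi=L\begin{pmatrix}1&0\\0&\phi'\end{pmatrix}U,\qquad
L=\begin{pmatrix}a&0\\w&1\end{pmatrix},\quad
U=\begin{pmatrix}1&a^{-1}u\\0&1\end{pmatrix},
\]
where $\phi'$ is uniquely determined and may be arbitrary. The equations
of $M_l$ say that both products of $\diag(1,\phi')$ with $U\psi L$ equal
$t$. This holds if and only if $U\psi L=\diag(t,\psi')$ with
$\phi'\psi'=\psi'\phi'=t$.
\end{proof}

After permuting bases, the lemma applies to any nonzero entry of $\phi$.
By symmetry it applies to any nonzero entry of $\psi$, with the summand
$(t,1)$ in place of $(1,t)$.

\begin{theorem}
(i) At each of its points, $H_m\approx M_1$. The scheme $H_m$ is smooth
and irreducible of dimension $m+1$.

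(ii) The fibre $\Hilb_m(R)$ is the reduced divisor $D_0+\dots+D_m$. Each
$D_i$ is smooth and irreducible, and its general point consists of $m-i$
points on the $x$-axis and $i$ on the $y$-axis. Two distinct components
meet if and only if they are consecutive, and then they meet
transversely.
\end{theorem}

\begin{proof}
(i) A basis of $V$ turns $x,y$ into a factorization and $1\in V$ into a
vector $v$. Conversely, a factorization of size $m$ over $S$ makes $S^m$
a module over $S[x,y]/(xy-t)$. If $v$ generates this module, which is an
open condition, we recover $I$ as its annihilator. So the frame bundle of
$V$ over $H_m$ is open in $M_m\times\A^m$, and $H_m\approx M_m$.

At a point of $M_l$ with $l\ge2$ and $\rk\phi+\rk\psi\ge l-1$, some entry
is nonzero, and Lemma 2 gives $M_l\approx M_{l-1}$. The inequality passes
to $E'$: if $t=0$ both sides drop by one, and if $t\ne0$ the matrices are
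invertible. Starting from \eqref{rank}, we obtain
\[
H_m\approx M_m\approx M_{m-1}\approx\dots\approx M_1 .
\]
Thus $H_m$ is smooth, and flat over $B$. By flatness the part $t\ne0$ is
dense. There $I$ is generated by a unique monic polynomial in $x$ of
degree $m$ with invertible constant term, so this part is irreducible of
dimension $m+1$.

(ii) Throughout a neighbourhood of our point, the elimination brings
$(\phi,\psi)$ to the form
\[
(1,t)^{\oplus(m-1-j)}\oplus(t,1)^{\oplus j}\oplus(b,c)
\]
for some $j$. There $D_j=\{c=0\}$, $D_{j+1}=\{b=0\}$, and the other $D_i$
are empty. Since $t=bc$ and $Q_i\in D_{i-1}\cap D_i$, only irreducibility
and the general point remain. The normal form shows that the ranks are
exactly $m-i$ and $i$ on a dense open part of $D_i$. It also shows that
the factorizations of $0$ with these ranks form one orbit $O$ of
$GL_m\times GL_m$. The frame bundle over this part is open in
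$O\times\A^m$, so $D_i$ is irreducible. Finally, the reduced subschemes
avoiding the origin, with $m-i$ points on the $x$-axis and $i$ on the
$y$-axis, form a nonempty open subset of $D_i$.
\end{proof}

\begin{remark}
The closest earlier argument is Smith's proof that $H_m$ is smooth over
$\mathbb C$ \cite[\S3.2]{Sm}; see also \cite{DS}. The presentation by
$(\phi,\psi,v)$ appears there, adapted from Nakajima \cite{N}. Shende
\cite[\S4]{Sh} proves smoothness over versal deformations of all plane
curve singularities, by an argument he credits to Pandharipande. Kivinen
\cite{K} and Felisetti \cite{Fe} treat the lengths $(m,m-1)$ in that
setting. These last proofs rest on the smoothness of the corresponding
Hilbert schemes of a surface, which we do not need.

Splitting off the summands $(1,t)$ and $(t,1)$ is standard for Eisenbud's
matrix factorizations \cite{E}, and the schemes $M_l$ occur in Faltings'
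local models for sheaves on semistable curves \cite{Fa}. What we add is
to carry out this splitting on the Hilbert scheme itself, and to notice
that it survives the passage to flags.
\end{remark}

Now fix $m.=(m_1>\dots>m_n>0)$ and put $m=m_1$. An $S$-point of $H_{m.}$
is a chain $I_1\subset\dots\subset I_n$ with $I_j\in H_{m_j}(S)$. It
gives surjections $V_1\to\dots\to V_n$. A \emph{morphism} of
factorizations $(\phi,\psi)\to(\phi',\psi')$ is a pair of matrices
$(P,Q)$ with
\[
Q\phi=\phi'P,\qquad P\psi=\psi'Q .
\]
For any positive integers $l_1,\dots,l_n$, let $M_{l.}$ be the $B$-scheme
of chains of morphisms $E_1\to\dots\to E_n$, with $E_j$ of size $l_j$.
Our local model is $Z_n=M_{1,\dots,1}$, with equations
\begin{equation}\label{model}
b_jc_j=t,\qquad q_jb_j=b_{j+1}p_j,\qquad p_jc_j=c_{j+1}q_j .
\end{equation}
When $t=0$ a factorization is a $2$-periodic complex, with homology
groups $\ker\phi/\im\psi$ and $\ker\psi/\im\phi$. This applies in
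particular to $V_j$ with its operators $x,y$.

\begin{lemma}
At each of its points, $H_{m.}\approx Z_n$. If $t=0$, the corresponding
point of $Z_n$ has, up to isomorphism, the same homology groups and
induced maps as the chain $V_1\to\dots\to V_n$.
\end{lemma}

\begin{proof}
Let $\pi_j=(1\ \,0)$ be the coordinate projection of size
$m_{j+1}\times m_j$, and define $N\subset M_{m.}$ by $P_j=Q_j=\pi_j$ for
all $j$. The bases of the $V_j$ in which the surjections become the
$\pi_j$ form a Zariski-locally trivial bundle over $H_{m.}$. Its fibre is
a group of invertible block triangular matrices, which is open in an
affine space. As in Theorem 3, its total space is open in $N\times\A^m$.
Hence $H_{m.}\approx N$.

Next we let the morphisms vary. Given matrices $P=(P_j)$ of the same
sizes as $\pi=(\pi_j)$, put $g_n=1$, and let $g_j$ be the identity matrix
of size $m_j$ with its first $m_{j+1}$ rows replaced by $g_{j+1}P_j$. At
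$P=\pi$ all $g_j$ equal $1$. They are therefore invertible on an open
neighbourhood $W$ of $\pi$ in affine space, and there
$g_{j+1}P_jg_j^{-1}=\pi_j$. Define $h_j$ from $Q$ in the same way. The
changes of bases $(g_j,h_j)$ identify the open set $\{P,Q\in W\}$ of
$M_{m.}$ with $W\times W\times N$. Hence $N\approx M_{m.}$.

Finally, apply Lemma 2 to one term of a chain in $M_{l.}$, rewriting the
adjacent morphisms in the new bases. Say the term becomes
$(1,t)\oplus E'$. The morphisms
\[
(1,t)\to(\phi,\psi)\qquad\text{and}\qquad(\phi,\psi)\to(1,t)
\]
are precisely the pairs $(P,\phi P)$ and $(Q\phi,Q)$ respectively, with
$P$ an arbitrary column and $Q$ an arbitrary row. So the components of
the adjacent morphisms that involve $(1,t)$ are free parameters, and the
same holds for $(t,1)$. Deleting the summand gives
$M_{\dots,l_j,\dots}\approx M_{\dots,l_j-1,\dots}$. By \eqref{rank} we
can continue, as in Theorem 3, until every term has size $1$. When $t=0$
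the deleted summands are acyclic, which proves the last assertion.
\end{proof}

To read off the singularities we use the following textbook facts.
\begin{itemize}
\item[(a)] The $2\times2$ minors of a generic $2\times3$ matrix define a
Cohen--Macaulay variety of dimension $4$. It is smooth except at its
vertex, where it is not Gorenstein \cite[\S7.3]{BH}.
\item[(b)] A morphism from a Cohen--Macaulay variety $Y$ to a smooth
variety $Y'$ is flat if its fibres have dimension $\dim Y-\dim Y'$
\cite[Theorem 23.1]{M}.
\item[(c)] For a flat morphism, reducedness and the Cohen--Macaulay
property pass from the base and fibres to the total space. Regularity and
the Gorenstein property pass from a point to its image \cite[\S23]{M}.
\item[(d)] A morphism of smooth varieties is lci, and flat lci morphisms
are stable under composition and base change.
\end{itemize}

\begin{theorem}
(i) $H_{m.}$ is irreducible, normal and Cohen--Macaulay of dimension
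$m+1$. It is flat over $B$ with reduced fibres.

(ii) If $m.$ is consecutive, then $H_{m.}$ and its map to $B$ are lci.
Moreover $H_{m,m-1}$ is smooth, and its special fibre has normal
crossings with at most triple points.

(iii) If $m.$ is not consecutive, then $H_{m.}$ is not Gorenstein, hence
not lci. If $n\ge3$, then $H_{m.}$ is singular.
\end{theorem}

\begin{proof}
(i) By \eqref{model}, $Z_1$ is the plane and
\[
Z_2=\left\{\rk\begin{pmatrix}b_1&p_1&c_2\\ b_2&q_1&c_1\end{pmatrix}
\le1\right\},\qquad
Z_n=Z_2\times_{Z_1}\dots\times_{Z_1}Z_2 .
\]
Consider the projection $Z_2\to Z_1$ given by $(b_2,c_2)$. Its fibre over
the origin is $b_1q_1=p_1c_1=b_1c_1=0$, a reduced union of three planes.
Elsewhere we can solve for $p_1$ or $q_1$, and the fibre is
$\{b_1c_1=t\}\times\A^1$. By (a) and (b), the projection is flat with
reduced Cohen--Macaulay fibres, and it is smooth where $t\ne0$.
Exchanging the two rows gives the same for the other projection. By base
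change, the maps $Z_n\to Z_{n-1}$ that forget an end term have these
properties. So does $Z_1\to B$, and hence by (c) so does $Z_n\to B$.

Thus $Z_n$ is Cohen--Macaulay. Its singular locus lies in that of the
reduced fibre $t=0$, so has codimension at least $2$, and $Z_n$ is normal
by Serre's criterion. Lemma 4 transfers all this to $H_{m.}$. On the
dense part $t\ne0$, a flag is a sequence of monic polynomials
$f_n\mid\dots\mid f_1$ in $x$ with invertible constant terms. The $m$
coefficients of $f_n$ and of the quotients $f_j/f_{j+1}$, together with
$t$, identify this part with an open subset of $\A^{m+1}$.

(ii) Suppose that the point of $Z_n$ given by Lemma 4 maps to the vertex
of the $j$th factor $Z_2$. Then $t=0$, both $V_j$ and $V_{j+1}$ have
one-dimensional homology in each degree, and $V_j\to V_{j+1}$ is zero on
homology. By the long exact sequence, the kernel of this surjection has
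two-dimensional homology in each degree. Hence $m_j-m_{j+1}\ge2$.

For consecutive lengths, then, only smooth points of the factors $Z_2$
occur. Near such a point $Z_n\to B$ is a composite of base changes of
flat morphisms between smooth varieties. By (d) it is lci, and so is
$Z_n$. For $n=2$ we also get smoothness. In that case write the nonzero
matrix of rank one as $\binom{u_1}{u_2}(v_1\ v_2\ v_3)$, where locally
$u_1=1$ or $u_2=1$. Then $t=u_1u_2v_1v_3$ is a product of three of the
four coordinates.

(iii) Take a flag of monomial ideals
$I_j=(x^{\alpha_j+1},y^{\beta_j+1})\subset R$, with
$\alpha_j+\beta_j=m_j-1$. Each difference $m_j-m_{j+1}$ may be divided
between the two exponents as we please. The homology groups of $V_j$ are
spanned by the nonzero classes of $x^{\alpha_j}$ and $y^{\beta_j}$. So at
the corresponding point of $Z_n$ all $b_j,c_j$ vanish, and
\[
p_j\ne0\iff\alpha_j=\alpha_{j+1},\qquad
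q_j\ne0\iff\beta_j=\beta_{j+1}.
\]
If $m_j-m_{j+1}\ge2$, let both exponents drop at step $j$. The $j$th
projection $Z_n\to Z_2$ is flat and sends our point to the vertex, so
$Z_n$ is not Gorenstein there, by (a) and (c).

It remains to treat consecutive lengths with $n\ge3$. Let $\alpha$ drop
at the first step and $\beta$ at the second. Then $q_1,p_2$ are units,
and $r=p_1/q_1$ and $s=q_2/p_2$ vanish at our point. The equations of
$Z_3$ become $b_1=rb_2$, $b_3=sb_2$ and $c_2=rc_1=sc_3$. Up to a smooth
factor this is the vertex of the quadric cone $rc_1=sc_3$, as in
\cite[Lemma 6]{R}. Since $Z_n\to Z_3$ is flat, $Z_n$ is singular at our
point.
\end{proof}

\begin{remark}
The flag schemes analysed in \cite{R} and \cite{L} have consecutive
lengths, and (iii) shows that the lci assertion cannot be extended beyond
them. The first case can be checked directly: $H_{3,1}$ is the universal
subscheme over $H_3$, and one of its fibres is
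$\Spec k[x,y]/(x,y)^2$, which is not Gorenstein.
\end{remark}

\begin{corollary}
For $m>l\ge1$, the map $H_{m,m-1,\dots,l}\to H_{m-1,\dots,l}$ is flat and
lci of relative dimension $1$.
\end{corollary}

\begin{proof}
It is a base change of $H_{m,m-1}\to H_{m-1}$, a morphism between smooth
varieties of dimensions $m+1$ and $m$. By (b) and (d) it suffices to
bound the dimension of the fibres of the latter by $1$. A point of the
fibre over $I'$ consists of a point $z$ of the curve and a hyperplane in
$I'/\mathfrak m_zI'$. This vector space has dimension $1$ when $z$ is
smooth, and at most $2$ at the node, by Theorem 1.
\end{proof}

We conclude with the usual passage from $xy=t$ to an arbitrary family.

\begin{corollary}
Let $X\to T$ be a flat morphism of smooth quasi-projective varieties
whose fibres are curves with at most nodes. Then $\Hilb_{m.}(X/T)$ is
normal, Cohen--Macaulay, and flat over $T$ with reduced fibres. It is lci
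if $m.$ is consecutive. If each fibre has at most one node, then
$\Hilb_m(X/T)$ and $\Hilb_{m,m-1}(X/T)$ are smooth.
\end{corollary}

\begin{proof}
Fix a flag in a fibre, and let $A$ be the completed local ring of $T$ at
the point below it. Deformations of the flag over Artin local
$A$-algebras split uniquely according to the points $z$ of its support.
So the formal germ of $\Hilb_{m.}(X/T)$ is a product over $A$ of factors,
each depending only on the $A$-algebra $\hat\cO_{X,z}$ and the flag in
it. If the fibre is smooth at $z$, this algebra is $A[[x]]$. The factor
is then formally smooth over $A$, with coordinates given by monic
polynomials as in Theorem 5(i).

At a node the algebra is $A[[x,y]]/(xy-\tau)$ with
$\tau\in\mathfrak m_A$ \cite[\S1]{DM}, and the factor is the pullback of
a germ of $H_{l.}$ under $t\mapsto\tau$. Here $l.$ lists the distinct
nonzero lengths at $z$, and is consecutive if $m.$ is. Theorem 5 now
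shows that $\Hilb_{m.}(X/T)$ is flat over $T$ with reduced
Cohen--Macaulay fibres, which are lci in the consecutive case. As $T$ is
smooth, the total space is Cohen--Macaulay, respectively lci.

Smoothness of $X$ means that $\tau\notin\mathfrak m_A^2$. The locus of
nodes thus has dimension $\dim T-1$, so the general fibre is smooth.
Normality follows from Serre's criterion as before. If there is only one
node, the last assertion follows from Theorems 3 and 5(ii), because
$k[[t]]\to A$, $t\mapsto\tau$, is formally smooth.
\end{proof}

\begin{remark}
The smoothness theorem of \cite{R} likewise concerns a single node, and
some such condition is necessary. If a fibre of a one-parameter family
with smooth total space has two nodes, then at the subscheme consisting
of both, $\Hilb_2(X/T)$ has the formal equation $x_1y_1=x_2y_2$.
\end{remark}

\end{document}
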